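\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Thm}[Lem]{Theorem}
\theoremstyle{definition}
\newtheorem*{Def}{Definition}
\newtheorem*{Ex}{Example}
\newtheorem*{Rems}{Remarks}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}

\title{Equivariant Betti numbers of higher Teichm\"uller spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the equivariant Poincar\'e series, in every genus, of the higher Teichm\"uller spaces given by the Cayley correspondence for the indefinite orthogonal groups, for $SO^*(4n)$, for $Sp(6,\mathbb{R})$ and for the five exceptional groups to which it applies. Together with earlier work this leaves a single family, $Sp(2n,\mathbb{R})$ with $n\geq 4$. The proof counts twisted Higgs pairs over a finite field in two ways, by Harder--Narasimhan type and by nilpotent orbit.
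\end{abstract}

\maketitle

\section*{Introduction}

A higher Teichm\"uller space is a connected component of the character variety of a closed surface all of whose points are discrete and faithful representations. The first examples beyond Teichm\"uller space were the Hitchin components of split groups \cite{Hi2} and the spaces of maximal representations in Hermitian groups \cite{BIW}. The theory of positivity \cite{GW}, \cite{GLW} singles out four families of simple Lie groups: the split groups, the Hermitian groups of tube type, the indefinite orthogonal groups and the quaternionic forms of $F_4$, $E_6$, $E_7$ and $E_8$. In each case the Cayley correspondence \cite{BGR}, \cite{ABCGGO}, \cite{BCGGO} produces components of positive representations and describes them by twisted Higgs pairs for a smaller group.

Hitchin components are cells. The other Cayley components have non-trivial topology, and it is a natural problem to find their Betti numbers, as Atiyah and Bott \cite{AB} did for compact groups. Much is known about the number of components. To our knowledge, the higher cohomology was accessible in only two situations. For $Sp(4,\mathbb{R})$ and $SO(k,k+1)$ the components retract onto spaces made from symmetric products and Prym varieties \cite{Go}, \cite{AC}, \cite{Co}. For $U(n,n)$, $SO(k,k+2)$ and $E_{6(2)}$ the pairs are ordinary twisted Higgs bundles, which were counted in \cite{MS}, \cite{Me}, \cite{MO}.

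In this paper we treat all remaining types except $Sp(2n,\mathbb{R})$ with $n\geq 4$, which our method does not reach. Since positive representations may have centralizers of positive dimension, we work with equivariant cohomology. Theorem \ref{thm:orth} gives the Poincar\'e series for the indefinite orthogonal groups, for each value of the Stiefel--Whitney classes. Theorem \ref{thm:symp} covers $SO^*(4n)$ and $E_{7(-5)}$, Theorem \ref{thm:F4} covers $E_{7(-25)}$ and $E_{8(-24)}$, and Theorem \ref{thm:SO3} covers $Sp(6,\mathbb{R})$ and $F_{4(4)}$. The answers are closed formulas or explicit recursions in the rank.

The relevant moduli stacks are smooth and have pure cohomology, so it suffices to count their points over finite fields \cite{HN}. We count all pairs, semistable or not, in two ways. The first count is by Harder--Narasimhan type. For classical groups it is a recursion over isotropic filtrations, of the kind used by Young \cite{Yo} for self-dual quiver representations. The second count starts from a device of Mozgovoy and Schiffmann \cite{MS} and Chaudouard \cite{Ch}: Serre duality replaces the twisting line bundle by a negative one, for which all Higgs fields are nilpotent. Our main computation, in Propositions \ref{prop:hook} and \ref{prop:albert}, evaluates the contribution of each nilpotent orbit as a product of zeta values. For $SO^*(4n)$ this is a hook product. For the exceptional Jordan algebra it rests on Siegel's formula for the sphere $Spin_7/G_2$.

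\subsection*{Notation}
Let $X$ be a smooth projective curve of genus $g\geq 2$ with canonical bundle $K$, and put $h=g-1$. Fix a line bundle $L$ of even degree $\ell>2h$. Then $L'=K\otimes L^{-1}$ has degree $-b$, where $b=\ell-2h>0$. Cohomology has rational coefficients. The symbol $[\,\cdot\,]$ is $1$ if the enclosed condition holds and $0$ otherwise. We write $S_k$ for the Poincar\'e polynomial of $\Sym^kX$ and set
\[
z_1=\frac{(1+t)^{2g}}{1-t^2},\qquad
z_s=\frac{(1+t^{2s-1})^{2g}}{(1-t^{2s-2})(1-t^{2s})}=\sum_{k\geq 0}t^{2(s-1)k}S_k\quad (s\geq 2).
\]

\section{Cayley components and Higgs pairs}

This section reduces the computation of Betti numbers to a counting problem.

\subsection{Higgs pairs}

Let $\g=\h\oplus\m$ be the eigenspace decomposition of a reductive Lie algebra under an involution. Let $H$ be a reductive group with Lie algebra $\h$, acting compatibly on $\g$.

\begin{Def}
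A pair $(E,\varphi)$ consists of an $H$-bundle $E$ on $X$ and a section $\varphi$ of $\m(E)\otimes L$. It is semistable if the twisted Higgs bundle $(\g(E),\ad\varphi)$ is semistable.
\end{Def}

This is the usual notion of semistability \cite{GGM}, \cite{BCGGO}. Denote by $\M$ the stack of semistable pairs. Obstructions lie in $\mathbb{H}^2$ of the complex $\h(E)\to\m(E)\otimes L$, which is a summand of $\g(E)\to\g(E)\otimes L$. The group $\mathbb{H}^2$ of the latter is dual to the space of Higgs morphisms $(\g(E),\ad\varphi)\to(L',0)$, and these vanish because $\deg L'<0$. Hence $\M$ is smooth, of dimension
\[
D=h\dim H+(\ell-h)\dim\m .
\]
It has a good moduli space with a proper Hitchin map to an affine space \cite[\S 2.8]{Sc}. Trivial summands of $\m$ multiply $\M$ by a vector space and will be added or dropped freely.

\subsection{The Cayley correspondence}

We consider the following groups $G$.
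\[
\begin{array}{l|l|l|l}
G & H & \m & L\\ \hline
SO_0(2,n+1) & O_n & \det\otimes\,\mathbb{C}^n & K^2\\
SO(k,k+n-1),\ k\geq 3 & O_n & \det\otimes\,\mathbb{C}^n & K^k\\
SO^*(4n) & Sp_{2n} & \Lambda^2\mathbb{C}^{2n} & K^2\\
U(n,n) & GL_n & \mathfrak{gl}_n & K^2\\
Sp(6,\mathbb{R}) & O_3 & \Sym^2\mathbb{C}^3 & K^2\\
E_{7(-25)} & F_4 & \mathbb{C}^{26} & K^2\\
F_{4(4)} & SO_3 & \Sym^2\mathbb{C}^3 & K^4\\
E_{6(2)} & PGL_3 & \mathfrak{sl}_3 & K^4\\
E_{7(-5)} & Sp_6 & \Lambda^2\mathbb{C}^6 & K^4\\
E_{8(-24)} & F_4 & \mathbb{C}^{26} & K^4
\end{array}
\]
Here $E_{7(-5)}$ is the real form of the simply connected complex group, and the other exceptional groups are connected with trivial centre.

We use the following results of \cite{BCGGO}; see also \cite{BGR}, \cite{ABCGGO}. There is a morphism from the product of $\M$ with a vector space to the stack of semistable $G$-Higgs bundles. It preserves automorphism groups, and on moduli spaces it is a homeomorphism onto a union of connected components. The corresponding representations lie in no proper parabolic subgroup and have compact centralizers. We write $\Hom^+\subset\Hom(\pi_1X,G)$ for the set of these representations. In the Hermitian cases it is the set of representations of maximal Toledo invariant.

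\begin{Prop}\label{prop:betti}
There is an isomorphism $H^*_G(\Hom^+)\simeq H^*(\M)$, compatible with the decomposition into connected components.
\end{Prop}

\begin{proof}
Let $\M^+$ be the union of the corresponding components of the stack of $G$-Higgs bundles. As centralizers are compact, each point of $\Hom^+$ has a unique harmonic metric. Hence $G$ acts properly, and non-abelian Hodge theory \cite{GGM} gives a morphism of topological stacks $[\Hom^+/G]\to\M^+$. It is a homeomorphism on moduli spaces, and it identifies each centralizer with a maximal compact subgroup of the automorphism group of the Higgs bundle.

Push the constant sheaf on each stack forward to the common moduli space. The stalk of the result is the cohomology of the classifying space of the stabilizer of the closed point. For $[\Hom^+/G]$ this follows from the slice theorem for proper actions, and for the algebraic stacks from \cite{AHR}, \cite{Ki}. Both morphisms to $\M^+$ therefore induce isomorphisms on stalks, and hence on cohomology.
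\end{proof}

\subsection{Passage to finite fields}

Spread out $X$, $L$ and the $2$-torsion points of the Jacobian over a finitely generated ring, and let $\mathbb{F}_q$ be a finite extension of one of its residue fields. We localize the ring when necessary, so the characteristic is large. The mass of a groupoid is the sum of $1/\#\Aut$ over its isomorphism classes. Put
\[
\zeta(s)=\sum_{\Delta\geq 0}q^{-s\deg\Delta}\quad(s\geq 2),\qquad
\zeta(1)=\frac{\#\mathrm{Jac}(\mathbb{F}_q)}{q^{h}(q-1)},
\]
where $\Delta$ runs over effective divisors. For a fixed topological type, let $A$ be $q^{-D}$ times the mass of the semistable pairs. Define $B\in[0,\infty]$ in the same way using all pairs.

We will express $A$, simultaneously over all finite extensions, as a convergent series of monomials in Frobenius eigenvalues. To \emph{specialize} such a series means to replace each monomial of absolute value $q^{-i/2}$ by $(-t)^i$. Thus $q^{-1}$ specializes to $t^2$ and $\zeta(s)$ to $z_s$.

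\begin{Prop}\label{prop:pure}
The Poincar\'e series of $\M$ is the specialization of $A$.
\end{Prop}

\begin{proof}
The direct image of the constant sheaf from a smooth stack to its good moduli space is pure \cite{Ki}. So is its further direct image under the proper Hitchin map. The latter complex is equivariant for a contracting $\mathbb{G}_m$-action, so its cohomology equals its stalk at the origin. The cohomology has weights $\geq 0$ and the stalk has weights $\leq 0$. Hence $H^i(\M)$ is pure of weight $i$.

By the trace formula \cite{Be}, $A=\sum_i(-1)^i\operatorname{tr}(\mathrm{Frob}^{-1}\mid H^i)$. Given $j$, choose the residue field so that the groups $H^i$ with $i\leq j$ are pure and have the same dimensions as over $\mathbb{C}$. The other groups have weights greater than $j$, by smoothness. This proves the claim modulo $t^{j+1}$.
\end{proof}

\section{Counting pairs}

We now compute $B$ in two ways, working over $\mathbb{F}_q$ throughout.

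\subsection{The Harder--Narasimhan recursion}

A rational cocharacter of $H$ defines gradings $\h=\bigoplus\h_i$ and $\m=\bigoplus\m_i$. It also defines a parabolic subgroup $P$ with Lie algebra $\h_{\geq 0}$ and Levi factor $M$. Given an $M$-bundle, we use the same symbols for these representations and for the associated vector bundles.

\begin{Lem}\label{lem:lift}
Fix an $M$-bundle, a line bundle $N$ and a section $\varphi_a$ of $\m_a\otimes N$. Suppose that the complexes $C_i=(\h_i\to\m_{a+i}\otimes N)$ defined by $\varphi_a$ satisfy $\mathbb{H}^2(C_i)=0$ for all $i>0$. Then the lifts of these data to a $P$-bundle with a section of $\m_{\geq a}\otimes N$ have mass
\[
q^{\chi(\m_{>a}\otimes N)-\chi(\h_{>0})}.
\]
The hypothesis holds for any $C_i$ whose differential is generically surjective.
\end{Lem}

\begin{proof}
Filter the unipotent radical and $\m_{\geq a}$ by weight, and lift one step at a time. At step $i$ the obstruction lies in $\mathbb{H}^2(C_i)$. The lifts form a torsor under $\mathbb{H}^1(C_i)$ and have automorphism group $\mathbb{H}^0(C_i)$. This step contributes $q^{-\chi(C_i)}$. Finally, $\mathbb{H}^2(C_i)$ is $H^1$ of the cokernel of the differential, which vanishes if the cokernel is torsion.
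\end{proof}

The proof applies to any representation of a reductive group. If $\nu$ is the cocharacter, we call a pair for $(M,\m_0)$ semistable of slope $\nu$ when each $(\g_i,\ad\varphi_0)$ is semistable of slope $i$. Let $A_\nu$ be the mass of these pairs, normalized as before.

\begin{Prop}\label{prop:HN}
For $\g$ semisimple we have
\[
B=\sum_\nu q^{-c(\nu)}A_\nu,\qquad
c(\nu)=\sum_{i>0}\big((i+h)\dim\h_i+(\ell-h-i)\dim\m_i\big).
\]
The sum runs over dominant rational cocharacters, and $A_\nu$ counts only the pairs inducing the given topological type.
\end{Prop}

\begin{proof}
Over $\mathbb{C}$, semistability is preserved by tensor products and by passage to representations on which the connected centre acts by scalars; this follows from \cite{GGM}. We need it for finitely many groups and representations. As semistable objects are bounded up to central twists, it remains true over $\mathbb{F}_q$ after localizing the base ring.

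It follows that the Harder--Narasimhan filtration of $(\g(E),\ad\varphi)$ is compatible with the bracket and the Killing form. It is therefore defined by a parabolic reduction, as in \cite[\S 10]{AB}, \cite{DP}. By uniqueness it is defined over $\mathbb{F}_q$ and preserved by the involution, so its cocharacter $\nu$ can be taken in $H$. Thus every pair is, in a unique way, a lift of a semistable pair of some slope $\nu$, with $a=0$ and $N=L$.

For $i>0$ there is no non-zero Higgs morphism $\g_i\to L'$, so $\mathbb{H}^2(C_i)=0$. Lemma \ref{lem:lift} and the Riemann--Roch theorem give the formula.
\end{proof}

\subsection{Nilpotent orbits}

For a nilpotent orbit $\Orb\subset\m$, let $W(\Orb)$ be $q^{-h\dim H}$ times the mass of the pairs $(E,\theta)$ in which $\theta\in H^0(\m(E)\otimes L')$ lies generically in $\Orb$.

Complete a point of $\Orb$ to an $\mathfrak{sl}_2$-triple with semisimple element in $\h$ \cite{KR}, and use the resulting grading. The point lies in the open $M$-orbit $\m_2^\circ\subset\m_2$. Let $S\subset M$ be its stabilizer and $\bigoplus_{i\geq 0}\mathfrak{z}_i$ its centralizer in $\h$.

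\begin{Prop}\label{prop:nilp}
We have $B=\sum_\Orb W(\Orb)$ and
\begin{equation}\label{eq:W}
W(\Orb)=q^{-h\dim H}\sum_{(E_M,\theta_2)}\frac{q^{\chi(\m_{>2}\otimes L')-\chi(\h_{>0})}}{\#\Aut(E_M,\theta_2)},
\end{equation}
where $\theta_2\in H^0(\m_2\otimes L')$ lies generically in $\m_2^\circ$.
\end{Prop}

\begin{proof}
The bundle $\m(E)$ is self-dual, so
\[
h^0(\m(E)\otimes L)=(\ell-h)\dim\m+h^0(\m(E)\otimes L').
\]
Every section of $\m(E)\otimes L'$ is nilpotent, because its invariants are sections of negative line bundles. This proves the first claim.

The map $H\times_P(\m_2^\circ+\m_{>2})\to\Orb$ is an isomorphism. Hence $\theta$ determines a reduction to $P$ at the generic point, and this extends uniquely over $X$. By $\mathfrak{sl}_2$-theory the maps $\h_i\to\m_{i+2}\otimes L'$ with $i>0$ are generically surjective. Now apply Lemma \ref{lem:lift}.
\end{proof}

We use two standard consequences of the computation of Tamagawa numbers \cite{We}, \cite{Ha}, \cite{BD}. Let $\mathbb{K}$ be the function field of $X$ and $\mathbb{A}$ its ring of ad\`eles.
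\begin{enumerate}
\item[(T1)] If $S$ is split semisimple with fundamental degrees $d_i$, then each component of the stack of $S$-bundles has mass $q^{h\dim S}\prod_i\zeta(d_i)$. The same holds for a reductive group scheme over $X$ with generic fibre $S$.
\item[(T2)] Let $(S,Y)$ be $Sp_{2m}$ with the set of non-zero vectors, or $Spin_7$ with a smooth affine quadric $Spin_7/G_2$ in its spin representation. For a Schwartz function $\Phi$ on the ambient adelic vector space, the mean of $\sum_{y\in Y(\mathbb{K})}\Phi(s^{-1}y)$ over $s\in S(\mathbb{K})\backslash S(\mathbb{A})$ is the Tamagawa integral of $\Phi$ over $Y(\mathbb{A})$.
\end{enumerate}

Suppose that the stabilizer $S$ is simply connected. The terms of \eqref{eq:W} in which $\theta_2$ lies everywhere in $\m_2^\circ$ are indexed by bundles under a form of $S$. For these terms $\h_i$ and $\m_i$ have slope $ib/2$, since all semi-invariants of $\theta_2$ are nowhere zero. As $\dim\mathfrak{z}_i=\dim\h_i-\dim\m_{i+2}$, statement (T1) shows that they contribute
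\begin{equation}\label{eq:lead}
q^{-e(\Orb)}\prod_i\zeta(d_i),\qquad e(\Orb)=h\dim\Orb+\frac b2\sum_i i\dim\mathfrak{z}_i .
\end{equation}

\subsection{A hook formula}

Let $H=Sp_{2n}$ and identify $\m$ with the self-adjoint endomorphisms. For later use we let the symplectic form take values in a fixed line bundle $\Lambda$. Nilpotent orbits $\Orb_\lambda$ are indexed by partitions $\lambda$ of $n$, each part giving two Jordan blocks. Write $\lambda'$ for the conjugate partition, and $a(x)$ and $l(x)$ for the arm and leg of a box $x$. Put
\[
e(\lambda)=\ell\Big(n^2-\sum_i(\lambda'_i)^2\Big)+b\sum_i\binom{\lambda_i}{2}.
\]

\begin{Prop}\label{prop:hook}
For every $\Lambda$ we have
\[
W(\Orb_\lambda)=q^{-e(\lambda)}\prod_{x\in\lambda}\zeta\big(a(x)+2l(x)+2\big).
\]
\end{Prop}

\begin{proof}
Take duals with values in $\Lambda$ and subtract $\frac12\deg\Lambda$ from all slopes. An object in \eqref{eq:W} is a graded bundle $V=\bigoplus V_i$ with $V_{-i}=V_i^*$, together with a self-adjoint map $\theta:V_i\to V_{i+2}\otimes L'$ such that each $\theta^i:V_{-i}\to V_i\otimes (L')^i$ is generically invertible. We call it a chain of type $\lambda$. If $m_j$ is the multiplicity of the part $j$, then $S=\prod_jSp_{2m_j}$.

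Let $j=\lambda_1$ and fix a line bundle $N$. The factor $Sp_{2m_j}$ acts on $V_{1-j}$ by its standard representation, and degrees are constant on $S(\mathbb{A})$-orbits. By (T2), the sum \eqref{eq:W} is unchanged if we add the datum of a non-zero map $\sigma:N\to V_{1-j}$ and divide each term by $q^{\chi(N^{-1}\otimes V_{1-j})}$.

For $1\leq c\leq j$, let $N_c$ be the line subbundle generated by $\theta^{c-1}\sigma$. It has weight $w_c=2c-j-1$. The subbundle $F=\bigoplus N_c$ is isotropic, because $\langle v,\theta^kv\rangle=0$ for all $v$ and $k$. The datum $(F,\theta|_F,\sigma)$ has no automorphisms. It is equivalent to the divisors $\Delta_0,\dots,\Delta_{j-1}$ of the maps $N\to N_1$ and $N_c\to N_{c+1}\otimes L'$.

Generically $F$ is a Jordan block of maximal size, so $F\oplus F^*$ splits off orthogonally. Hence $V'=F^\perp/F$ is a chain of type $(\lambda_2,\lambda_3,\dots)$. Conversely, the split extension of any such $F$ and $V'$ lies generically in the open orbit. Every graded self-dual extension degenerates to it, and so is a chain of type $\lambda$. Moreover $\h_0\to\m_2$ is surjective at points of the open orbit, so Lemma \ref{lem:lift}, applied to $(M,\m_2)$, counts these extensions.

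Put $\h^+=F\otimes V'\oplus\Sym^2F$ and $\m^+=F\otimes V'\oplus\Lambda^2F$, and define $\h^-$ and $\m^-$ using $F^*$. The total weight of the extensions is the weight of $V'$ times $q^\Xi$, where
\begin{align*}
\Xi={}&\chi(\m^+_{\geq 2}\otimes L')-\chi(\h^+_{\geq 0})+\chi(\m^-_{>2}\otimes L')-\chi(\h^-_{>0})\\
&+\chi((F\otimes F^*)_{>2}\otimes L')-\chi((F\otimes F^*)_{>0})-\chi(N^{-1}\otimes V_{1-j}).
\end{align*}

The degrees of the $V'_i$ drop out of $\Xi$. Indeed, their contributions from $F\otimes V'$ telescope to $-\deg V'=0$. Those from $F^*\otimes V'$ telescope to $\deg V'_{1-j}$, which is cancelled by the last term. The degrees of the $N_c$ drop out of the second line. With $v_i=\operatorname{rk}V'_i$, the coefficient of $\deg N_c$ in the first line is
\begin{align*}
\gamma_c={}&(v_{w_c+1}+v_{w_c+2})-(v_{w_c-1}+v_{w_c})\\
&+[2c\leq j-1]+[2c\leq j]-[2c\geq j+1]-[2c\geq j+2]-[c=j].
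\end{align*}
For $0\leq c<j$ put $k=j-2c$ if $2c<j$, and $k=2c-j+1$ otherwise. This is a bijection onto $\{1,\dots,j\}$. The coefficient of $\deg\Delta_c$ in $\Xi$ is
\[
\sum_{c'>c}\gamma_{c'}=-(v_{k-1}+v_k)-(j-k+2).
\]
Since $v_{k-1}+v_k=2(\lambda'_k-1)$, this equals $-(a(x)+2l(x)+2)$ for the $k$th box $x$ of the first row. Summing over the divisors gives the zeta values of the first row. Deleting that row does not change the other arms and legs. By induction, $W(\Orb_\lambda)$ is the stated product times a power of $q$.

To find the power, keep only the terms with $\Delta_c=0$ for all $c\geq 1$ at every stage. These are the chains lying everywhere in the open orbit, so the exponent is given by \eqref{eq:lead}. A part $i$ contributes the weights $0,2,\dots,2i-2$ to $\mathfrak{z}$, each three times. Two parts $i\geq i'$ contribute $i-i',i-i'+2,\dots,i+i'-2$, each four times. With $d=n^2-\sum(\lambda'_i)^2$ this gives $\dim\Orb_\lambda=2d$ and $\frac12\sum i\dim\mathfrak{z}_i=d+\sum\binom{\lambda_i}{2}$. Hence $e(\Orb_\lambda)=e(\lambda)$.
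\end{proof}

\subsection{The exceptional Jordan algebra}

\begin{Prop}\label{prop:albert}
For $H=F_4$ and $\dim\m=26$ we have
\[
B=\zeta(2)\zeta(6)\Big(\zeta(8)\zeta(12)+q^{6h-11\ell}\zeta(4)\zeta(11)+q^{18h-21\ell}\zeta(7)\zeta(10)\Big).
\]
\end{Prop}

\begin{proof}
The space $\m$ consists of the traceless elements of the Albert algebra. It has three nilpotent orbits, given by $x=0$, by $x\neq 0=x^2$ and by $x^2\neq 0=x^3$. By (T1) the zero orbit contributes the first term.

The other two orbits have the same parabolic subgroup, the stabilizer of the highest weight line. Its Levi factor is $M=GSpin_7$, and its nilradical has graded pieces of dimensions $8$ and $7$. The two highest graded pieces of $\m$ are a line $N$ and a spin representation $R$. Squaring gives a non-degenerate quadratic map $Q:R\to N$. The kernel of the character $N$ is $Spin_7$, and $\det\h_{>0}=N^{11}$.

For the smaller orbit, $\m_2=N$ and $\m_{>2}=0$. Here $S=Spin_7$, $\dim\Orb=16$, $\dim\mathfrak{z}_1=8$ and $\dim\mathfrak{z}_2=7$. So $e(\Orb)=16h+11b=11\ell-6h$. The pair $(N,\theta_2)$ is determined by the divisor $\Delta$ of $\theta_2$, and the weight in \eqref{eq:W} is proportional to $q^{-11\deg\Delta}$. By (T1) and \eqref{eq:lead}, the contribution is $q^{-e(\Orb)}\zeta(2)\zeta(4)\zeta(6)\zeta(11)$.

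For the larger orbit, $\m_2=R$ and $\m_4=N$, and the open orbit is $Q\neq 0$. Here $S=G_2$, $\dim\Orb=24$ and $\dim\mathfrak{z}_2=\dim\mathfrak{z}_4=7$. So $e(\Orb)=24h+21b=21\ell-18h$. Fix the divisor $\Delta$ of $Q(\theta_2)\in H^0(N\otimes (L')^2)$. It determines $N$ together with this section, and the weight in \eqref{eq:W} is proportional to $q^{-10\deg\Delta}$.

By (T2), the mean number of $\theta_2$ with this value of $Q$ is
\[
q^{\chi(R\otimes L')-\chi(N\otimes (L')^2)}\prod_x\beta_x=q^{3\deg\Delta-7h}\prod_x\beta_x .
\]
Here $\beta_x$ is the local density of a split unimodular form of rank $8$ at the closed point $x$, namely
\[
\beta_x=(1-q_x^{-4})\sum_{i=0}^{\operatorname{ord}_x\Delta}q_x^{-3i},\qquad q_x=q^{\deg x}.
\]
The mean is therefore $\sum_{0\leq\Delta'\leq\Delta}q^{3\deg\Delta'}$ times its value for $\Delta=0$. Summing over $\Delta$ multiplies \eqref{eq:lead} by $\zeta(10)\zeta(7)$. As $G_2$ has degrees $2$ and $6$, this gives the third term.
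\end{proof}

\section{Poincar\'e series}

We now combine the two counts. By Propositions \ref{prop:betti} and \ref{prop:pure}, each series below is the equivariant Poincar\'e series of the corresponding part of $\Hom^+$, with $\ell=2h\cdot k$ when $L=K^k$.

\subsection{Linear groups}

We first recall the series for the linear factors of Levi subgroups. Let $U_{r,e}$ be the Poincar\'e series of the stack of semistable vector bundles of rank $r$ and degree $e$. It is determined by the recursion \cite{HN}, \cite{AB}
\[
z_1z_2\cdots z_r=\sum t^{2\sum_{i<j}(r_je_i-r_ie_j+hr_ir_j)}\prod_iU_{r_i,e_i},
\]
summed over the decompositions of $(r,e)$ with strictly decreasing slopes. Let $F_{r,e}$ be the finite part of this sum in which all slopes are positive, and put $F_{0,e}=[e=0]$.

Let $H_{r,e}$ be the Poincar\'e series of the stack of semistable $L$-twisted Higgs bundles. Put $u=-t$, let $\operatorname{Exp}$ be the plethystic exponential in $u,y,T$, and define $\Omega_r(u,y)$ by
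\begin{multline*}
\sum_\lambda T^{|\lambda|}\prod_{x\in\lambda}
\frac{(u^{-2a}y^{l})^b\,(u^{-2a-1}-y^{l+1})^g(u^{-2a-1}-y^l)^g}{(u^{-2a}-y^{l+1})(u^{-2a-2}-y^l)}\\
=\operatorname{Exp}\Big(\sum_{r\geq 1}\frac{\Omega_r(u,y)\,T^r}{(u^{-2}-1)(1-y)}\Big),
\end{multline*}
where $a=a(x)$ and $l=l(x)$. The main theorem of \cite{MO}, after specialization, states that $\Omega_r$ is a Laurent polynomial and that for each $\mu\in\mathbb{Q}$
\[
1+\sum_{\mu r\in\mathbb{Z}}u^{-\ell r^2}H_{r,\mu r}T^r=\operatorname{Exp}\Big(\sum_{\mu r\in\mathbb{Z}}\frac{u^{-br}\,\Omega_r(u,1)}{u^{-2}-1}T^r\Big),
\]
both sums being over $r\geq 1$. Division by $z_1$ gives the series for $PGL_r$. This accounts for the rows $U(n,n)$ and $E_{6(2)}$ of the table.

\subsection{The group $SO_3$}

For $SO_3$ the mass $B$ is infinite, but the semistable pairs can be counted directly, along the lines of \cite{Hi1}. From now on $w\in\{0,1\}$ denotes the second Stiefel--Whitney class, and congruences and superscripts are read modulo $2$.

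\begin{Thm}\label{thm:SO3}
For $H=SO_3$ and $\m=\Sym^2\mathbb{C}^3$, the Poincar\'e series in type $w$ is
\begin{multline*}
\frac{U_{2,w}}{z_1}+\sum_{\substack{0<k\leq\ell\\ k\equiv w}}t^{2(\ell-k)}S_{\ell-k}\\
+\sum_{\substack{0<k\leq\ell/2\\ k\equiv w}}t^{2(k+h)}\Big(S_{\ell-2k}+(2^{2g}-1)\binom{2h}{\ell-2k}t^{\ell-2k}\Big).
\end{multline*}
For $\m=\mathbb{C}^3$ it is
\[
O_3^w=\frac{U_{2,w}}{z_1}+\sum_{\substack{0<k\leq\ell\\ k\equiv w}}t^{2(k+h)}S_{\ell-k}.
\]
\end{Thm}

\begin{proof}
If $E$ is semistable, then so is every pair $(E,\varphi)$, and $H^1(\m(E)\otimes L)=0$. This gives the first term of each formula.

Otherwise $E$ has a unique isotropic line subbundle $N$ of degree $k>0$, and $k\equiv w$. The pair is semistable exactly when $\varphi$ does not lie in $\m_{\geq 0}\otimes L$. Let $\varphi_a\in H^0(N^a\otimes L)$ be its lowest non-zero component, so that $a<0$. Drop the trivial summand of $\m$. Then the differential of $C_1$ is generically invertible, and $H^1(\m_{a+i}\otimes L)=0$ for $i\geq 2$. So Lemma \ref{lem:lift} applies.

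For $a=-1$ the data $(N,\varphi_a)$ are parametrized by $\Sym^{\ell-k}X$. The resulting stratum has codimension $\ell-k$ in the first case and $k+h$ in the second. The value $a=-2$ occurs only in the first case. Its stratum has codimension $k+h$, and its base is a $\mu_2$-gerbe over the $2^{2g}$-fold cover of $\Sym^{\ell-2k}X$. The Poincar\'e polynomial of this cover is the expression in parentheses \cite[\S 7]{Hi1}.
\end{proof}

The term $k=\ell$ in the first sum is the Hitchin component. Since $O_3=SO_3\times\mu_2$, the space $\Hom^+$ for $Sp(6,\mathbb{R})$ contributes $2^{2g}$ copies of each series.

\begin{Ex}
For $w=1$ all stabilizers are finite, so we obtain the ordinary Betti numbers of the component of the character variety. For $Sp(6,\mathbb{R})$ in genus two its Poincar\'e polynomial is
\[
1+2t^2+8t^3+3t^4+4t^5+24t^6+8t^7+8t^8+8t^9+7t^{10}+4t^{11}+t^{12}.
\]
\end{Ex}

\subsection{Orthogonal groups}

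The topological type of an $O_n$-bundle consists of $w$ and the determinant $I\in\mathrm{Jac}[2]$. For odd $n$, tensoring with $I$ reduces us to the case of trivial determinant, and $w$ refers to the resulting $SO_n$-bundle. For even $n$ we introduce a sign $\varepsilon$ and put
\[
y_s=\frac{(1+\varepsilon t^{2s-1})^{2g}}{(1-\varepsilon t^{2s-2})(1-\varepsilon t^{2s})}\quad(I\text{ trivial}),\qquad
y_s=(1+\varepsilon t^{2s-1})^{2h}\quad(I\text{ non-trivial}).
\]
The case in which $I$ is trivial and $\varepsilon=1$ is called split. For $n\geq 3$ let $Z_n=z_2z_4\cdots z_{n-1}$ if $n$ is odd, and $Z_n=z_2z_4\cdots z_{n-2}\,y_{n/2}$ if $n$ is even.

We define series $O_n^w$ as follows. Put $O_0^w=2[\text{split}][w=0]$ and $O_1^w=[w=0]$, take $O_3^w$ from Theorem \ref{thm:SO3}, and let
\[
O_2^w=\begin{cases}
[w=0]\,z_1+2\sum_{0<k\leq\ell,\ k\equiv w}S_{\ell-k} & \text{in the split case},\\
2[w=0]\,y_1 & \text{if $I$ is trivial and }\varepsilon=-1,\\
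y_1 & \text{if $I$ is non-trivial}.
\end{cases}
\]
Next put
\[
O_4^w=Z_4+t^{4\ell-2h}R^w-z_1\sum_{e>0}t^{2(\ell+h+e)}O_2^{w+e},
\]
where $R^w=\sum_{m\geq 0}t^{2m}S_mO_2^{w+m}$ in the non-split cases, while in the split case
\[
R^w=z_1\sum_{m\geq 0}(1-b-w-m)\,t^{2m}S_m+\frac{2z_1^2\,t^{2h+4-2w}}{(1-t^4)^2}.
\]
Finally, for $n\geq 5$ define $O_n^w$ by the recursion
\begin{equation}\label{eq:orth}
\sum_{0\leq 2r\leq n}\ \sum_{e\geq 0}t^{2c(r,e)}F_{r,e}\,O_{n-2r}^{w+e}=Z_n+t^{2(n-2)\ell-2(n-3)h}Z_{n-2}\,z_{n-2},
\end{equation}
in which $c(r,e)=(n-r-2)e+r\ell+\frac12hr(2n-3r-3)$.

\begin{Thm}\label{thm:orth}
Let $H=O_n$ and $\m=\det\otimes\,\mathbb{C}^n$, with $n\geq 2$. The Poincar\'e series in type $(I,w)$ is $O_n^w$ if $n$ is odd, and is the average of $O_n^w$ over $\varepsilon=\pm1$ if $n$ is even.
\end{Thm}

\begin{proof}
The bundle $I$ comes from two $\mu_2$-torsors over $\mathbb{F}_q$, which differ by the constant quadratic extension. We label them by $\varepsilon$. The mass in type $(I,w)$ is the average of the two masses obtained by fixing an isomorphism of the determinant with one of these torsors. Their $L$-functions specialize to $y_s$. For $n\geq 3$, Siegel's formula \cite{We} shows that the normalized mass of such bundles, for either value of $w$, specializes to $Z_n$. We claim that $A$ specializes to $O_n^w$.

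This is clear for $n\leq 1$ and has been proved for $n=3$. Let $n=2$. In the split case the bundle is $N\oplus N^{-1}$. If $\deg N=0$, all pairs are semistable. Otherwise a pair is semistable when the component of $\varphi$ in the negative summand is non-zero. In the non-split cases there are no rational isotropic lines, so all bundles and pairs are semistable. The bundles are parametrized by the quadratic twist of the degree zero Picard stack if $I$ is trivial, and by two Prym torsors, one for each $w$, if it is not. This gives $O_2^w$.

In general, the positive part of the Harder--Narasimhan filtration of a pair is an isotropic subbundle $F$, orthogonal to $\varphi$, all of whose slopes are positive. The induced pair on $F^\perp/F$ is semistable. If $F$ has rank $r$ and degree $e$, this pair has type $w+e$. Proposition \ref{prop:HN} therefore identifies $B$ with the left side of \eqref{eq:orth}.

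The only non-zero nilpotent orbit consists of the isotropic vectors. A non-zero section $\theta$ with divisor $\Delta$ spans an isotropic line $N$ of degree $k=b+\deg\Delta$. The bundle $V_0=N^\perp/N$ has type $w+k$, and the weight in \eqref{eq:W} is $q^{-(n-2)(k-h)}$. Summing over $\Delta$ and $V_0$ gives the right side of \eqref{eq:orth} for $n\geq 5$. It also gives the formula for $O_4^w$ in the non-split cases. All sums converge in these cases.

For split $n=4$ both counts diverge, and we truncate them. An $SO_4$-bundle determines two $PGL_2$-bundles. Restrict to the bundles for which both degrees of instability are at most $T$, where $T\equiv w$. This is legitimate because the identity in the proof of Proposition \ref{prop:nilp} holds for each bundle separately.

If $V_0=N_0\oplus N_0^{-1}$ with $\deg N_0=j$, then $N$ gives Borel reductions of degrees $k\pm j$. As $k>0$, the truncation is equivalent to $k+|j|\leq T$. This allows $\max(T-k+1,0)$ values of $j$ with the required parity. Up to an error tending to zero with $T\to\infty$, the nilpotent count thus corresponds to
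\[
z_2^2+t^{4\ell-2h}z_1\sum_{m\geq 0}(T-b-m+1)\,t^{2m}S_m .
\]
On the other side, the strata with $r=1$ have finite total mass. For $r=2$ we have $c(2,e)=2\ell-h$, the truncation is $e\leq T$, and
\[
F_{2,e}=z_1z_2-\frac{z_1^2\,t^{2(e+h)}}{1-t^4}.
\]
There are $(T+w)/2$ values of $e$, each occurring twice. The terms linear in $T$ cancel between the two counts. Letting $T\to\infty$ and then specializing gives $O_4^w$.
\end{proof}

\subsection{Symplectic groups}

Let $C_n^\delta$ be the Poincar\'e series for $H=Sp_{2n}$ and $\m=\Lambda^2\mathbb{C}^{2n}$, where the form takes values in a line bundle $\Lambda$ of degree $\delta\in\{0,1\}$. Put $C_0^\delta=1$. The groups $SO^*(4n)$ and $E_{7(-5)}$ correspond to $\delta=0$.

\begin{Thm}\label{thm:symp}
The series $C_n^\delta$ are determined by
\[
\sum t^{2c}\,H_{r_1,e_1}\cdots H_{r_k,e_k}\,C_m^\delta=\sum_{|\lambda|=n}t^{2e(\lambda)}\prod_{x\in\lambda}z_{a(x)+2l(x)+2}.
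\]
The sum on the left runs over $k\geq 0$, $m\geq 0$, $r_i\geq 1$ and $e_i\in\mathbb{Z}$ such that $m+\sum r_i=n$ and $e_1/r_1>\dots>e_k/r_k>\delta/2$, and
\[
c=\ell\Big(n(n-1)-m(m-1)-\sum_i\binom{r_i}{2}\Big)+\sum_i\big(2e_i+(h-\delta)r_i\big).
\]
Moreover, $C_n^\delta$ is the Poincar\'e series for $PSp_{2n}$ in topological type $\delta$.
\end{Thm}

\begin{proof}
The non-zero weights of $\m$ are the short roots of $H$, each with multiplicity one. The exponent in Proposition \ref{prop:HN} therefore becomes
\begin{equation}\label{eq:codim}
c(\nu)=\ell\cdot\#\{\alpha\text{ short}:\alpha(\nu)>0\}+\sum_{\alpha\text{ long},\ \alpha(\nu)>0}\big(\alpha(\nu)+h\big).
\end{equation}
A pair for the Levi subgroup $\prod GL_{r_i}\times Sp_{2m}$ consists of twisted Higgs bundles of ranks $r_i$ and a pair for $Sp_{2m}$. This gives the left side. The right side comes from Propositions \ref{prop:nilp} and \ref{prop:hook}.

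By induction, the count $A$ depends on $\Lambda$ only through $\delta$. Now count $GSp_{2n}$-pairs by fibering over the similitude line bundle, and again by fibering over $PSp_{2n}$-pairs. In both cases the extra factor is the mass of one component of the Picard stack. This proves the last statement.
\end{proof}

\subsection{The group $F_4$}

Number the simple roots of $F_4$ along the diagram so that $\alpha_1,\alpha_2$ are long. The sum of the positive long roots is $\sum c_i\alpha_i$, where
\[
(c_1,c_2,c_3,c_4)=(10,18,24,12).
\]
For $J\subsetneq\{1,2,3,4\}$, let $s_J$ and $l_J$ be the numbers of positive short and long roots outside the span of $\{\alpha_j\}_{j\in J}$. Let $\Pi_J$ be the quotient of the coweight lattice of this subsystem by its coroot lattice. We view its coweights as rational combinations of its coroots, so that $\alpha_i(\delta)\in\mathbb{Q}/\mathbb{Z}$ is defined for $\delta\in\Pi_J$. Write $\langle x\rangle$ for the representative of $x\in\mathbb{Q}/\mathbb{Z}$ in $(0,1]$.

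Define $P_J^\delta$ as a product over the connected components of $J$. If $d$ is the corresponding component of $\delta$, the factor is
\[
\begin{array}{c|c|c|c|c}
A_{r-1}\text{ long} & A_{r-1}\text{ short} & B_2 & B_3 & C_3\\ \hline
U_{r,d}/z_1 & H_{r,d}/z_1 & O_5^d & O_7^d & C_3^d
\end{array}
\]

\begin{Thm}\label{thm:F4}
For $H=F_4$ and $\m=\mathbb{C}^{26}$, the Poincar\'e series is
\begin{multline*}
z_2z_6\Big(z_8z_{12}+t^{22\ell-12h}z_4z_{11}+t^{42\ell-36h}z_7z_{10}\Big)\\
-\sum_{J\subsetneq\{1,2,3,4\}}t^{2(\ell s_J+hl_J)}\,z_1^{4-\#J}\sum_{\delta\in\Pi_J}P_J^\delta\prod_{i\notin J}\frac{t^{2c_i\langle-\alpha_i(\delta)\rangle}}{1-t^{2c_i}} .
\end{multline*}
The values $\ell=4g-4$ and $\ell=8g-8$ give $E_{7(-25)}$ and $E_{8(-24)}$ respectively.
\end{Thm}

\begin{proof}
The first line is the specialization of Proposition \ref{prop:albert}. It remains to sum the terms with $\nu\neq 0$ in Proposition \ref{prop:HN}, which we do as in \cite{LR}.

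The non-zero weights of $\m$ are again the short roots, so \eqref{eq:codim} holds. Let $J=\{j:\alpha_j(\nu)=0\}$. Then
\[
c(\nu)=\ell s_J+hl_J+\sum_{i\notin J}c_i\,\alpha_i(\nu).
\]
Since $F_4$ is adjoint, the centre $Z$ of $M$ is a split torus of rank $4-\#J$, and it acts trivially on $\m_0$. The pairs in a component of the stack of $M$-bundles thus form a torsor, under the stack of degree zero $Z$-bundles, over the $M/Z$-pairs of some type $\delta\in\Pi_J$.

Up to trivial summands, $\m_0$ is the representation of $M/Z$ whose non-zero weights are the short roots in the span of $J$. Factors of long type $A$ act trivially on it. The remaining factor, if there is one, acts by the adjoint representation in type $A$, by the vector representation in type $B$ and by $\Lambda^2\mathbb{C}^6$ in type $C_3$. By Lang's theorem and Theorems \ref{thm:orth} and \ref{thm:symp}, the normalized mass of the semistable pairs in this component specializes to $z_1^{4-\#J}P_J^\delta$.

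The components lying over $\delta$ are permuted simply transitively by the cocharacter lattice of $Z$, which has as a basis the fundamental coweights indexed by $i\notin J$. Hence the numbers $\alpha_i(\nu)$, $i\notin J$, run independently through the positive elements of $-\alpha_i(\delta)+\mathbb{Z}$. Summing the geometric series gives the second line.
\end{proof}

\begin{Rems}
\leavevmode
\begin{enumerate}
\item The behaviour at $t=1$ gives a check on Theorem \ref{thm:F4}. Each of the three terms in the first line has a pole of order $8$, with leading coefficients in the ratio $45:252:88$. Their sum is asymptotic to $2^{8g-8}(1-t)^{-8}/51840$. This cancels against the term $J=\varnothing$, because $c_1c_2c_3c_4=51840$.

\item For $Sp(2n,\mathbb{R})$ one has $H=O_n$ and $\m=\Sym^2\mathbb{C}^n$. Propositions \ref{prop:betti}, \ref{prop:pure}, \ref{prop:HN} and \ref{prop:nilp} still hold. However, $B$ is infinite and the stabilizers $S$ are products of orthogonal groups, so \eqref{eq:W} becomes a sum over quadratic extensions of $\mathbb{K}$. We have not evaluated these sums, and the case $n\geq 4$ is not settled here.
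\end{enumerate}
\end{Rems}

\end{document}
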